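\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{On calibration pairs without gluing of metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.~Zhang: a compact connected oriented submanifold with nonzero real homology class becomes the unique mass-minimizer in that class after a conformal change of the ambient metric. The conformal factor is given by one global formula, and one lemma on closed forms yields both the calibration and the uniqueness. The method also extends a calibration given near a singular point. There it needs only a conformal change in every codimension, which answers a question of Zhang.
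\end{abstract}

\maketitle
{\setcounter{tocdepth}{2}\small\tableofcontents}

\section{Introduction}\label{intro}

A closed $m$-form $\Phi$ and a metric $g$ on a manifold $X$ are a calibration pair of an oriented submanifold $M^m$ if $\Phi$ is bounded by the volume form on every oriented tangent $m$-plane of $X$, with equality on the planes tangent to $M$. A compact $M$ with such a pair has least mass in its real homology class \cite{HL2}.

Let $M$ be compact, connected and oriented, with $[M]\neq0$ in $H_m(X;\R)$. Tasaki \cite{Ta}, building on Sullivan \cite{Su} and on Harvey and Lawson \cite{HL1}, proved that $M$ has a calibration pair. Zhang \cite[Theorem 3.7]{Z} proved that the metric can be found in any conformal class, with $M$ the only minimizer. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

One would like to multiply the metric by a power of the comass of a suitable closed form, but the comass is not a smooth function in general. Zhang therefore works first in a tubular neighborhood, where the pulled-back volume form of $M$ is simple and has smooth comass. He then glues this form to a global one, and glues the rescaled metric to a large one by means of a comass estimate for sums of metrics. Later applications quote this construction, see for instance \cite[Lemma 3.12]{Liu}. The gluing was recently simplified in \cite{Z25}, where a bound on the comass is shown to survive convex combination of metrics.

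We dispense with the local pair and the gluing of metrics. The Euclidean norm $|\Phi|$ bounds the comass, its square is smooth everywhere, and the bound needs to be sharp only at the points of $M$. Hence it suffices to prescribe $\Phi$ at those points and to take
\[
\hat g=\bigl(|\Phi|_g^2+u\bigr)^{1/m}g,
\]
where $u\geq0$ vanishes exactly on $M$. Lemma \ref{closed} says that \emph{every} $m$-form agrees with a closed form at the points of $M$. Applied to the volume form, it produces $\Phi$. Applied to a test form, it gives uniqueness in one line, without the constancy theorem. No tubular neighborhood is used.

In \S\ref{singular} we treat Zhang's extension theorem for a submanifold with a singular point \cite[Theorem 4.6]{Z}. The decomposition lemmas of \cite{HL1} and the piecewise definition of the metric used there are replaced by the inequality $2ab\leq a^2+b^2$. The new metric is again conformal to the old one. This was known for hypersurfaces \cite[Corollary 4.8]{Z}. In higher codimension it is Question A of \cite{Z15}, to which we know no earlier answer. We do not revisit the results of \cite{Z} on families of mixed dimensions or on intersecting families.

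Several ingredients are borrowed. Correcting a de Rham representative by an exact form and then rescaling the metric is the plan of \cite{Z}, and our $u$ plays the part of the squared distance to $M$ there. Lemma \ref{jet} is a first-order version of the relative Poincar\'e lemma familiar from symplectic geometry \cite{We}. In codimension one, where comass and Euclidean norm coincide, De Lellis, Hirsch and Spolaor \cite[\S3]{DHS} cut off a primitive that vanishes on the surface and rescale by that norm. They also point out that the nonsmoothness of the comass is an obstacle in general.

\section{Preliminaries}\label{prelim}

Manifolds, forms and metrics are smooth. Manifolds have no boundary, submanifolds are embedded, and $m\geq1$. The ambient manifold $X$ need not be compact, complete or orientable.

\begin{defn}
Let $N\subset X$ be a submanifold. We write $\alpha|_N$ for the pullback of a form $\alpha$ to $N$. We say that $\alpha=\alpha'$ \textbf{along} $N$ if $\alpha_x=\alpha'_x$ in $\Lambda^*T_x^*X$ for all $x\in N$. This is stronger than $\alpha|_N=\alpha'|_N$.
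\end{defn}

If $N$ is a closed subset, then forms on $N$ and sections of $\Lambda^*T^*X$ over $N$ extend to forms on $X$ by a partition of unity.

\begin{defn}
The \textbf{comass} $\|\phi\|_g^*$ of an $m$-form is the function on $X$ whose value at $x$ is the maximum of $\phi(e_1,\dots,e_m)$ over orthonormal $e_1,\dots,e_m\in T_xX$. A closed form with $\|\phi\|^*_g\leq1$ is a \textbf{calibration}. It \textbf{calibrates} an oriented submanifold $N$ if $\phi|_N$ is the volume form of $N$.
\end{defn}

\begin{defn}
An $m$-dimensional \textbf{current} (with compact support) is a continuous linear functional $T$ on the smooth $m$-forms of $X$. Its \textbf{mass} is $\Mass_g(T)=\sup\{T(\psi):\|\psi\|_g^*\leq1\}$. Two currents are \textbf{homologous} if they differ by a boundary, in which case they agree on closed forms.
\end{defn}

Integration over a compact oriented submanifold $M$ is a current $[[M]]$ of mass $\Vol_g(M)$. By the Riesz representation theorem (see \cite[4.1.5, 4.1.7]{Fe}), a current $T$ of finite mass has a Radon measure $\|T\|$ with total measure $\Mass_g(T)$ such that
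\begin{equation}\label{riesz}
|T(\psi)|\leq\int_X\|\psi\|^*_g\,d\|T\|\qquad\text{for every $m$-form }\psi.
\end{equation}

We use two textbook facts of de Rham theory (see \cite[Chapters 17 and 18]{Lee}).
\begin{itemize}
\item[(A)] Every nonzero class in $H_m(X;\R)$ pairs nontrivially with some closed $m$-form.
\item[(B)] On a connected oriented $m$-manifold, a compactly supported $m$-form with integral zero is the differential of a compactly supported form.
\end{itemize}

\section{Smooth case}\label{smooth}

Unless stated otherwise, $M$ is a compact connected oriented $m$-dimensional submanifold of $(X,g)$ with $[M]\neq0$ in $H_m(X;\R)$.

\subsection{A bound on comass}

Let $|\phi|_g^2$ be the sum of the squares of the coefficients of an $m$-form $\phi$ in the basis $\{e^*_{i_1}\wedge\dots\wedge e^*_{i_m}\}_{i_1<\dots<i_m}$ built from an orthonormal coframe. It is a smooth function. For any positive function $f$, the Cauchy--Schwarz inequality and the definition of comass give
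\begin{equation}\label{norms}
\|\phi\|_g^*\leq|\phi|_g,\qquad \|\phi\|^*_{fg}=f^{-m/2}\|\phi\|^*_g .
\end{equation}

For an oriented $m$-dimensional submanifold $N$ and $x\in N$, put
\[
(\omega_N)_x=g(e_1,\cdot)\wedge\dots\wedge g(e_m,\cdot)\in\Lambda^mT_x^*X,
\]
where $e_1,\dots,e_m$ is an oriented orthonormal basis of $T_xN$. Then $|\omega_N|_g=1$, and $\omega_N$ pulls back to the volume form of $N$.

\subsection{Global forms}

\begin{lem}\label{jet}
Let $N$ be a submanifold and a closed subset of a manifold $Y$, and let $\alpha$ be an $m$-form on $Y$ with $\alpha|_N=0$. Then there is an $(m-1)$-form $\eta$ on $Y$ such that $\eta=0$ and $d\eta=\alpha$ along $N$.
\end{lem}

\begin{proof}
Cover $N$ by charts $U$ with coordinates $(x,y)$ in which $N\cap U=\{y=0\}$. In such a chart write $\alpha=\sum_Ia_I\,dx_I+\sum_jdy_j\wedge\alpha_j$. The $a_I$ vanish on $N\cap U$ because $\alpha|_N=0$. So $\eta_U=\sum_jy_j\alpha_j$ has both properties in $U$. Add $U=Y-N$ to the cover, with $\eta_U=0$, and let $\eta=\sum\rho_U\eta_U$ for a subordinate partition of unity. Along $N$ we get $\eta=0$ and
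\[
d\eta=\sum\rho_U\,d\eta_U+\sum d\rho_U\wedge\eta_U=\alpha.\qedhere
\]
\end{proof}

\begin{lem}\label{closed}
Every $m$-form $\psi$ on $X$ agrees along $M$ with a closed $m$-form on $X$.
\end{lem}

\begin{proof}
By (A) there is a closed form $\phi$ with $\int_M\phi=\int_M\psi$. By (B), $(\psi-\phi)|_M=d\beta$ for a form $\beta$ on $M$, which we extend to $X$. Lemma \ref{jet} gives $\eta$ with $d\eta=\psi-\phi-d\beta$ along $M$. The required form is $\phi+d\beta+d\eta$.
\end{proof}

\subsection{The theorem}

\begin{thm}[Zhang]\label{main}
Let $M$ be a compact connected oriented $m$-dimensional submanifold of a Riemannian manifold $(X,g)$, with $[M]\neq0$ in $H_m(X;\R)$. Then there is a metric $\hat g$ conformal to $g$ for which $M$ is calibrated and $[[M]]$ is the only current of least mass in its homology class.
\end{thm}

\begin{proof}
Lemma \ref{closed}, applied to an extension of $\omega_M$, gives a closed form $\Phi$ equal to $\omega_M$ along $M$. Let $u\geq0$ be a smooth function with zero set $M$. (For example, patch together the functions $\sum y_j^2$ in the charts above and the function $1$ on $X-M$.) The function $|\Phi|_g^2+u$ is smooth and positive, and it equals $1$ on $M$. Hence
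\begin{equation}\label{metric}
\hat g=\bigl(|\Phi|_g^2+u\bigr)^{1/m}g
\end{equation}
is a metric, and $\Phi|_M$ is the volume form of $M$ for $\hat g$. By \eqref{norms},
\[
\|\Phi\|^*_{\hat g}\leq\frac{|\Phi|_g}{\sqrt{|\Phi|_g^2+u}}\leq1,
\]
and the last inequality is strict off $M$. In particular $\Phi$ calibrates $M$.

Let $T$ be a current of finite mass homologous to $[[M]]$, and let $\|T\|$ be its measure for $\hat g$. By \eqref{riesz},
\[
\Mass_{\hat g}([[M]])=\int_M\Phi=T(\Phi)\leq\int_X\|\Phi\|^*_{\hat g}\,d\|T\|\leq\Mass_{\hat g}(T).
\]
So $[[M]]$ has least mass. Suppose that equality holds. Then $\|T\|(X-M)=0$, so by \eqref{riesz} $T$ annihilates every form that vanishes along $M$. Given any $m$-form $\psi$, use Lemma \ref{closed} to find a closed form $\Psi$ equal to $\psi$ along $M$. Then
\[
T(\psi)=T(\Psi)=\int_M\Psi=\int_M\psi .
\]
Thus $T=[[M]]$.
\end{proof}

\subsection{Some variants}

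Formula \eqref{metric} also gives the following refinements, which correspond to Remark 3.8, Theorem 3.9 and Theorem 3.17 of \cite{Z}.

\begin{rem}
Let $X$ be compact and $U$ a neighborhood of $M$. Choose a constant $C>\max|\Phi|_g^2$ and a smooth $\chi:X\to[0,1]$ supported in $U$ and equal to $1$ on $M$. Replace $u$ by $\chi u+(1-\chi)(C-|\Phi|^2_g)$. Then $C^{-1/m}\hat g$ satisfies the conclusion of Theorem \ref{main} and equals $g$ outside $U$.
\end{rem}

\begin{rem}
Let $M$ instead be an oriented submanifold, closed as a subset, with finitely or countably many compact components $M_i$. Suppose that some closed form $\phi$ has $c_i=\int_{M_i}\phi/\Vol_g(M_i)>0$ for all $i$. The proof of Lemma \ref{closed}, with this $\phi$ and with (B) applied to each component, gives a closed $\Phi$ equal to $c_i\omega_{M_i}$ along $M_i$. The metric \eqref{metric} equals $c_i^{2/m}g$ at the points of $M_i$, so $\Phi$ calibrates all the $M_i$ at once.
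\end{rem}

\begin{rem}
Suppose that a compact Lie group acts on $(X,g)$ by isometries preserving $M$ and its orientation. Then $\omega_M$ is invariant, so $\Phi$ and $u$ may be replaced by their averages. The metric \eqref{metric} is then invariant.
\end{rem}

\section{Singular case}\label{singular}

Let $S\subset X$ be compact and $o\in S$. Assume that $S-o$ is an oriented $m$-dimensional submanifold of finite volume, and that integration over it is a cycle, with class $[S]$. A form is said to calibrate $S$ if it calibrates $S-o$. We are now given a calibration near $o$, and wish to keep both it and the metric there.

\subsection{A conformal extension result}

\begin{thm}\label{ext}
Suppose that $[S]\neq0$ in $H_m(X;\R)$. Let $B$ be an open neighborhood of $o$ with $H^m(B;\R)=0$, and let $\phi$ calibrate $S\cap B$ in $(B,g)$. Let $K\subset B$ be a compact set containing $o$ such that $S-K$ is connected. Then there are a metric $\hat g$ conformal to $g$ and a calibration $\Phi$ of $S$ in $(X,\hat g)$ with $(\Phi,\hat g)=(\phi,g)$ near $K$.
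\end{thm}

\begin{proof}
Put $Y=X-K$ and $N=S-K$. We first construct a closed form that equals $\phi$ near $K$ and pulls back to the volume form of $N$. By (A) there is a closed form $\theta$ with $\int_S\theta=1$. On $B$ write $\phi=d\lambda$ and $\theta=d\mu$. Take a smooth function $\chi$ with compact support in $B$ and equal to $1$ near $K$. For each constant $c$ the form
\[
\Phi_1=d(\chi\lambda)+c\,\bigl(\theta-d(\chi\mu)\bigr)
\]
is closed on $X$ and equals $\phi$ near $K$. As $\int_S(\theta-d(\chi\mu))=1$, we can choose $c$ so that $\int_S\Phi_1=\Vol_g(S)$. Since $\phi$ calibrates $S\cap B$, the form $(\omega_N-\Phi_1)|_N$ then has compact support and integral zero. By (B) it equals $d\beta$, where $\beta$ has compact support in $N$. Extend $\beta$ to $X$ with compact support in $Y$, and put $\Phi_0=\Phi_1+d\beta$. Then $\Phi_0|_N$ is the volume form, and $\Phi_0=\phi$ on an open set $V$ with $K\subset V\subset B$.

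Extend $\omega_N$ to $Y$ and apply Lemma \ref{jet} to $\omega_N-\Phi_0$. This gives a form $\eta$ on $Y$ with
\begin{equation}\label{along}
\eta=0\quad\text{and}\quad\Phi_0+d\eta=\omega_N\qquad\text{along }N.
\end{equation}
Choose a smooth $s:X\to[0,1]$ equal to $0$ near $K$ and to $1$ outside $V$. Set
\[
\Theta=s\,(\Phi_0+d\eta)+2\,ds\wedge\eta,\qquad
\Phi=\Phi_0+d(s^2\eta)=(1-s^2)\Phi_0+s\,\Theta,
\]
where $\Theta$ and $s^2\eta$ are extended by zero over $K$. The form $\Phi$ is closed and equals $\phi$ near $K$. By \eqref{along}, $\Phi|_N=\Phi_0|_N$. So $\Phi$ pulls back to the volume form of $S-o$ for $g$.

Wherever $s<1$ we have $\Phi_0=\phi$, which has comass at most one. Therefore, on all of $X$,
\[
\|\Phi\|_g^*\ \leq\ 1-s^2+s\,|\Theta|_g\ \leq\ 1+\tfrac12\bigl(|\Theta|_g^2-s^2\bigr)=:f .
\]
The function $f$ is smooth and at least $\frac12$. It equals $1$ near $K$. It also equals $1$ on $N$, because $\Theta=s\,\omega_N$ along $N$ by \eqref{along}. Hence $\hat g=f^{2/m}g$ agrees with $g$ near $K$ and at all points of $S$, and $\|\Phi\|^*_{\hat g}\leq1$ by \eqref{norms}.
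\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rem}
If $S-o$ is connected, take $K=\{o\}$ and let $B$ be a small geodesic ball. Then $\hat g=g$ on the ball $B_{\epsilon/2}(o)$ for small $\epsilon$. This is the conformal version of \cite[Theorem 4.6]{Z}, whose proof also begins by shrinking $\epsilon$. For a prescribed $\epsilon$ below the injectivity radius at $o$, one may take $B=B_\epsilon(o)$ and $K=\overline{B_{\epsilon/2}(o)}$, provided that $S-K$ is connected.
\end{rem}

\begin{rem}
The connectedness of the singular submanifold in \cite[Theorem 4.6]{Z} has to be understood as that of $S-o$. Indeed, in the flat torus $\R^5/\mathbb Z^5$ let $A$ be the $(x_1,x_2)$-torus through $o=0$. Let $\Sigma$ be a small smooth $2$-sphere in the $(x_3,x_4,x_5)$-space that coincides with the $(x_3,x_4)$-plane near $o$. The set $S=A\cup\Sigma$ is connected, $[S]=[A]\neq0$, and $dx_1\wedge dx_2+dx_3\wedge dx_4$ calibrates $S$ near $o$. Yet $A$ has smaller mass than $S$ in every metric.
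\end{rem}

\begin{rem}
If $B$ is diffeomorphic to a ball, $\phi$ need only be defined on $B-o$. It is still exact there: $H^m(B-o;\R)=0$ unless $m=\dim X-1$, and in that case the integral of the bounded closed form $\phi$ over a sphere about $o$ is zero, as one sees by shrinking the sphere. The proof then runs unchanged with forms on $X-o$. It gives a smooth conformal metric on $X$ and a calibration of $S$ that is singular at most at $o$. This extends \cite[Corollary 4.8]{Z} to every codimension.
\end{rem}

\end{document}
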